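# Complete spin and transverse-momentum dependence of gluon fragmentation into color-singlet spin-triplet quarkonium

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the full spin density matrix for a gluon to fragment into a color-singlet ${}^3S_1$ quarkonium and two gluons. The calculation is at order $\alpha_s^3$, the lowest order at which this transition occurs, and at fixed momentum fraction and transverse momentum. Of the eighteen leading-twist fragmentation functions, six vanish and twelve are one-dimensional integrals of elementary functions. We also obtain the collinear functions for the transfer of helicity and of linear polarization, which were not known in this channel. The total probability and the $z^2$ moments of all four collinear functions are found in closed form. With weight $z^2$, the quarkonium retains 35.7% of the gluon helicity and 46.2% of its linear polarization.

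## I. Introduction

A heavy quarkonium of large transverse momentum is produced mainly by the fragmentation of a single parton. Because the quark is heavy, the fragmentation functions (FFs) [1] can be calculated in perturbation theory, up to nonrelativistic matrix elements [2,3].

Moosavi Nejad and Delpasand [4] asked how gluon FFs into $S$-wave quarkonia depend on spin and on the transverse momentum $k_T$. They used Suzuki's model with one final gluon, fixed $k_T$ at an average value and compared three prescriptions for the spin projection. Each prescription made the spin-triplet state the most probable one. In QCD, however, two gluons in a color singlet are even under charge conjugation, so the triplet amplitude with one final gluon vanishes. The question has to be answered for $g\to{}^3S_1^{[1]}+gg$ [2].

For an unpolarized gluon this process is well studied. Braaten and Yuan reduced the collinear FF to a double integral [2,5], in whose integrand the unpolarized $k_T$ distribution is implicit. Relativistic corrections were found in Ref. [6], and the quarkonium alignment was studied in Ref. [7]. Zhang, Ma, Chen and Chao gave the polarization-summed and transverse collinear FFs analytically [8]. The collinear spin-singlet FF is known at next-to-leading order [9] and with resummed relativistic corrections [10].

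Transverse-momentum-dependent (TMD) FFs of a polarized gluon were calculated at order $\alpha_s$ by Copeland et al. [11]. Bongallino, Echevarria and Romera recently obtained the complete set through order $\alpha_s^2$ [12]. These results concern the color-octet channels. To our knowledge, the color-singlet channel has not been calculated for a polarized gluon, in either TMD or collinear form, although its matrix element is the leading one in the velocity expansion.

We supply that calculation here. As in Refs. [2,5,8], we work at lowest order in $\alpha_s$ and in the quark velocity, and the unobserved state consists of two gluons. Production with an additional open heavy-quark pair is a separate, noninterfering process and is not included.

In Sec. II we derive the helicity amplitudes and average them over the final gluons. Section III gives the FFs, their moments and their limits. Section IV concludes.

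## II. Theoretical determination of the FFs: the three-gluon amplitude

A gluon of momentum $k$ produces a vector quarkonium of momentum $P$, mass $M=2m$ and polarization $e$, together with gluons of momenta $q_1,q_2$. We set $K=q_1+q_2$, $Q^2=k^2$, $W^2=K^2$ and $z=n\cdot P/n\cdot k$, where $n$ is lightlike.

At least three gluons must attach to the heavy-quark line. At order $g_s^3$ there is therefore no contribution from gluon self-couplings or gauge links, and the TMD soft factor equals one. The operator definition [1] reduces to the form used in Refs. [2,8]:

$$
d\mathcal P^{\lambda\lambda'}_{\sigma\sigma'}=\frac12\,\frac{dQ^2}{2\pi Q^4}\,d\Phi_3\sum\mathcal M_{\sigma\lambda}\mathcal M^*_{\sigma'\lambda'} .\tag{1}
$$

The sum runs over final colors and gluon helicities and includes the initial color average. The factor $1/2$ accounts for identical gluons. The labels $\lambda=\pm1$ and $\sigma=0,\pm1$ are the light-front helicities of the gluon and the quarkonium. The gluon polarization obeys $n\cdot\epsilon=k\cdot\epsilon=0$.

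A compact form of the off-shell three-gluon amplitude was given by Körner et al. [13]. We derive a field-strength form suited to our purpose.

Take all gluon momenta $k_i$ incoming, with $\sum k_i=P$. Define

$$
F_i^{\mu\nu}=k_i^\mu\epsilon_i^\nu-k_i^\nu\epsilon_i^\mu,\qquad d_i=k_i\cdot(P-k_i),\qquad \chi_i^\nu=(P-k_i)_\mu F_i^{\mu\nu}.
$$

The bound-state projection is

$$
v\bar u\to\frac{\psi(0)}{\sqrt{N_cM}}\,\not e\,(\not P/2+m).
$$

Charge conjugation leaves only the color factor $d^{abc}/4$, so the sum of the six diagrams obeys the Abelian Ward identity. We may thus replace $\epsilon_i$ by $\chi_i/d_i$, for which $P\cdot\epsilon_i=k_i\cdot\epsilon_i$.

By the Dirac equation, each outer vertex and its adjacent propagator then combine into $-\Sigma_i/d_i$, with $\Sigma_i=\frac12[\not k_i,\not\epsilon_i]$. Only the mass term of the projector survives in the trace, and

$$
{\rm Tr}[\not e\,\Sigma_1\not\chi\,\Sigma_3]=-4\,\chi\,\Theta_{13}\,e,\qquad \Theta_{ij}=F_iF_j+F_jF_i-\tfrac12{\rm tr}(F_iF_j).
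$$

Here the $F_i$ are multiplied as Lorentz matrices. Now put $k_{1,2}=-q_{1,2}$, $k_3=k$ and $F=F_3$. Up to a phase,

$$
\mathcal M=g_s^3d^{abc}\psi(0)\sqrt{\frac M{N_c}}\;\frac{T}{(P\cdot q_1)(P\cdot q_2)(k\cdot K)},\tag{2}
$$

$$
T=PF_1\Theta_{23}e+PF_2\Theta_{13}e-KF\Theta_{12}e .
$$

### A. Kinematics

In the rest frame of $K$ we write

$$
P=p\,(x,0,0,1),\qquad k=p\,(y,0,0,1),\qquad 1<x<y,
$$

and abbreviate

$$
X=x^2-1,\quad Y=y^2-1,\quad Z=XY,\quad \delta=y-x,\quad \rho=xy-1,\quad r=xy+1 .
$$

Then $M^2=p^2X$, $Q^2=p^2Y$, $W=p\delta$ and $\rho^2=Z+\delta^2$. Let $c$ and $s$ be the cosine and sine of the polar angle of $q_1$. The denominator in Eq. (2) equals $W^2p^4\delta y(x^2-c^2)/4$.

Take $n\propto(1,-\sqrt{1-t^2},0,t)$. Light-front helicity is the spin projection opposite to $\mathbf n$ in the particle's rest frame. Boosting along the third axis to the rest frames of $k$ and $P$, we find that this direction has polar angles $\theta_g$ and $\theta_V$, with

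$$
c_g=\frac{1-yt}{y-t},\quad s_g=\frac{\sqrt{Y(1-t^2)}}{y-t},\qquad c_V=\frac{1-xt}{x-t},\quad s_V=\frac{\sqrt{X(1-t^2)}}{x-t}.\tag{3}
$$

Let $k_T$ be the gluon transverse momentum in a frame with $P_T=0$. In the quarkonium rest frame $|\mathbf k|=M\delta/X$ and $k_T=|\mathbf k|s_V$. Also $z=(x-t)/(y-t)$. With $\omega=(1-z)/z$, these relations give

$$
y=x+\omega(x-t),\qquad X=\frac{\omega^2M^2(1-t^2)}{k_T^2}.\tag{4}
$$

### B. Helicity amplitudes

Split each field strength into its self-dual and anti-self-dual parts $F^\pm$. Parts of opposite duality commute, while $\{F_i^\pm,F_j^\pm\}=\frac12{\rm tr}(F_i^\pm F_j^\pm)$. Hence $\Theta_{ij}=2(F_i^+F_j^-+F_i^-F_j^+)$.

If the final gluons have equal helicities, $F_1$ and $F_2$ have the same duality. Then $\Theta_{12}=0$ and ${\rm tr}(F_1F_2)=W^2$, so

$$
T=W^2\,PF^\mp e .\tag{5}
$$

If their helicities are opposite, both gluons have the polarization vector $\xi=(0,c,ih,-s)/\sqrt2$, with $h=\pm1$ and $q_1$ at zero azimuth. Then $\Theta_{12}=2F_1F_2=-W^2\xi\xi$, and

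$$
T=P\Theta_{12}Fe-KF\Theta_{12}e=-W^2\big[(P\cdot\xi)(\xi Fe)-(KF\xi)(\xi\cdot e)\big].\tag{6}
$$

For the moment we quantize both spins along the third axis. The transverse vectors are $\mp(0,1,\pm i,0)/\sqrt2$, conjugated for the quarkonium. The longitudinal vectors are $(1,0,0,y)/\sqrt Y$ for the gluon and $(1,0,0,x)/\sqrt X$ for the quarkonium.

Write $T=W^2p^2A_{\sigma\lambda}$. Equation (5) gives a diagonal matrix, with $h=\pm1$ labeling the two cases:

$$
A_{\pm\pm}=-\tfrac12(\rho\mp h\delta),\qquad A_{00}=-\tfrac12\sqrt Z .\tag{7}
$$

Equation (6) gives

$$
\begin{aligned}
A_{\pm\pm}&=\tfrac14(2-\delta y)s^2, & A_{\mp\pm}&=-\tfrac14\delta y(1\mp hc)^2,\\
A_{0\pm}&=-\frac{h\,\delta r\,s(1\mp hc)}{\sqrt{8X}}, & A_{\pm0}&=\frac{h\,\delta\sqrt Y\,s(1\pm hc)}{\sqrt8},\\
A_{00}&=\tfrac12(1+\delta x)\sqrt{Y/X}\,s^2 .
\end{aligned}\tag{8}
$$

### C. Average over the final gluons

Define

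$$
\mathcal W_{\sigma\lambda,\sigma'\lambda'}=X\sum\Big\langle\frac{A_{\sigma\lambda}A^*_{\sigma'\lambda'}}{(x^2-c^2)^2}\Big\rangle ,
$$

where the sum is over the four helicity configurations and the average is over the direction of $q_1$.

The azimuthal average imposes $\lambda-\sigma=\lambda'-\sigma'$. By Eqs. (7) and (8), $\mathcal W$ is real, symmetric and unchanged when all helicities are reversed. It therefore has eight independent entries, as in two-photon scattering [14]:

$$
w_{\sigma\lambda}=\mathcal W_{\sigma\lambda,\sigma\lambda},\quad v_0=\mathcal W_{++,--},\quad v_1=\mathcal W_{++,00},\quad v_2=\mathcal W_{+0,0-}.
$$

Only three angular averages occur. With $a=\frac12\ln\frac{x+1}{x-1}$, they are

$$
\begin{aligned}
J_0&=\Big\langle\frac{X}{(x^2-c^2)^2}\Big\rangle=\frac a{2x}-\frac12\Big(\frac a{x^3}-\frac1{x^2}\Big),\\
J_1&=\Big\langle\frac{s^2}{(x^2-c^2)^2}\Big\rangle=\frac a{2x}+\frac12\Big(\frac a{x^3}-\frac1{x^2}\Big),\\
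J_2&=\Big\langle\frac{s^4}{(x^2-c^2)^2}\Big\rangle=\frac ax+\frac12\Big(\frac a{x^3}-\frac1{x^2}\Big)-\frac32(xa-1).
\end{aligned}\tag{9}
$$

Using $1-c^4=2s^2-s^4$ and $1+6c^2+c^4=8-8s^2+s^4$, we obtain

$$
\begin{aligned}
w_{++}&=(\tfrac12Z+\delta^2)J_0+\tfrac18X(2-\delta y)^2J_2,\\
w_{-+}&=\delta^2y^2\,(J_0-XJ_1+\tfrac18XJ_2),\\
w_{0+}&=\tfrac14\delta^2r^2(2J_1-J_2),\\
w_{+0}&=\tfrac14\delta^2Z(2J_1-J_2),\\
w_{00}&=\tfrac12ZJ_0+\tfrac12Y(1+\delta x)^2J_2,\\
v_0&=w_{++}-\delta^2J_0,\\
v_1&=\sqrt Z\,\big[\tfrac12\rho J_0+\tfrac14(2-\delta y)(1+\delta x)J_2\big],\\
v_2&=-\tfrac14\sqrt Z\,\delta^2r\,(2J_1-J_2).
\end{aligned}\tag{10}
$$

We also set $w_T=w_{++}+w_{0+}+w_{-+}$ and $w_L=w_{00}+2w_{+0}$.

Two Wigner rotations convert $\mathcal W$ to light-front helicities:

$$
f^{\lambda\lambda'}_{\sigma\sigma'}=\sum_{\mu\mu'\nu\nu'}d^1_{\mu\sigma}(\theta_V)\,d^1_{\mu'\sigma'}(\theta_V)\,d^1_{\nu\lambda}(\theta_g)\,d^1_{\nu'\lambda'}(\theta_g)\,\mathcal W_{\mu\nu,\mu'\nu'} .\tag{11}
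$$

This expression holds when $\mathbf k_T$ points along the first transverse axis. At azimuth $\phi$ it acquires the phase $e^{i(\lambda-\sigma-\lambda'+\sigma')\phi}$.

## III. Analytical results

### A. The TMD fragmentation functions

We factor the phase space as

$$
d\Phi_3=\frac{dW^2}{2\pi}\;\frac{pW}{4\pi Q^2}\frac{dc_g\,d\phi}{4\pi}\;\frac1{8\pi}\frac{d\Omega_{q_1}}{4\pi},\qquad dQ^2dW^2=\frac{4p^4\delta^2}{X}\,dx\,dy .
$$

The averaged color factor is $(N_c^2-4)/N_c$. After integration over $\Omega_{q_1}$, Eq. (1) becomes, apart from the azimuthal phase,

$$
d\mathcal P=\mathcal N\,\frac{\delta\,dx\,dy}{y^2Y^3}\,\frac{dc_g}2\frac{d\phi}{2\pi}\,f=\mathcal N\,\frac{\omega\,dz\,dx\,dt}{2y^2Y^2}\,\frac{d\phi}{2\pi}\,f ,\tag{12}
$$

$$
\mathcal N=\frac{16(N_c^2-4)\,\alpha_s^3|\psi(0)|^2}{\pi N_c^2M^3}.
$$

The second form follows from $|dc_g/dt|=Y/(y-t)^2$ and $|dy/dz|=(x-t)/z^2$.

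Equation (4) gives $dx\,d\phi=X\,d^2k_T/(xk_T^2)$. We arrive at our main result:

$$
\boxed{\;\frac{d\mathcal P^{\lambda\lambda'}_{\sigma\sigma'}}{dz\,d^2k_T}=\frac{\mathcal N\,\omega}{4\pi k_T^2}\;e^{i(\lambda-\sigma-\lambda'+\sigma')\phi}\int_{-1}^1dt\,\frac{X}{x\,y^2Y^2}\,f^{\lambda\lambda'}_{\sigma\sigma'}\;}\tag{13}
$$

Here $x$ and $y$ are fixed by Eq. (4), and $f$ is given by Eqs. (3) and (9)–(11). Dividing by $z^2$ gives the density per unit transverse momentum of the quarkonium relative to the gluon.

Equation (13) determines every leading-twist TMD FF. At $\phi=0$ it is a $6\times6$ Hermitian matrix, which reflection symmetry splits into two $3\times3$ blocks. Their eighteen real parameters are the eighteen functions classified in Ref. [12].

Since $f$ is real, the six time-reversal-odd functions vanish. In the notation of Ref. [12] these are $D_{1T}^\perp$, $H_{1L}^\perp$, $H_{1T}$, $H_{1T}^\perp$, $G_{1LT}$ and $G_{1TT}$. The other twelve are the entries of the two real symmetric blocks. Two examples follow.

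- The difference in yield between gluons polarized along and across $\mathbf k_T$, which corresponds to $H_1^\perp$, has $f=s_g^2(w_L-w_T)$.
- The quarkonium spin along $\mathbf k_T$ produced by a positive-helicity gluon, which corresponds to $G_{1T}$, has $f=(v_1+v_2)s_gc_V-(w_{++}-w_{-+})c_gs_V$.

### B. The collinear fragmentation functions

Four functions survive the integration over $\phi$:

- the total FF $D$, with $f_D=\sum_\sigma f^{++}_{\sigma\sigma}$;
- its longitudinal part $D_L$, with $f_L=f^{++}_{00}$;
- the helicity transfer $G$, with $f_G=f^{++}_{++}-f^{++}_{--}$;
- the linear-polarization transfer $H$, with $f_H=f^{+-}_{+-}$.

For a linearly polarized gluon, $H$ is the yield of quarkonia polarized parallel to it minus the yield of those polarized in the perpendicular transverse direction.

By Eq. (12), each function has the form

$$
F(z)=\frac{\mathcal N\omega}{2}\int_1^\infty dx\int_{-1}^1dt\,\frac{f_F}{y^2Y^2},\qquad y=x+\omega(x-t).\tag{14}
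$$

Writing out Eq. (11) gives

$$
\begin{aligned}
f_D={}&\tfrac12(1+c_g^2)w_T+\tfrac12s_g^2w_L,\\
f_L={}&\tfrac14(1+c_g^2)\big[s_V^2(w_{++}+w_{-+})+2c_V^2w_{0+}\big]+\tfrac12s_g^2\big[s_V^2w_{+0}+c_V^2w_{00}\big]\\
&-s_Vc_Vs_gc_g(v_1-v_2)-\tfrac14s_V^2s_g^2v_0,\\
f_G={}&c_Vc_g(w_{++}-w_{-+})+s_Vs_g(v_1+v_2),\\
f_H={}&\tfrac18s_V^2s_g^2\,\bar w+\tfrac12s_Vs_g(1+c_Vc_g)(v_1-v_2)+\tfrac18\big[(1+c_V^2)(1+c_g^2)+4c_Vc_g\big]v_0,
\end{aligned}\tag{15}
$$

where $\bar w=w_{++}+w_{-+}-2w_{0+}-2w_{+0}+2w_{00}$. The functions $D$ and $D_L$ are those of Ref. [8], while $G$ and $H$ are new.

### C. Moments in closed form

We use the first form of Eq. (12), in which $c_g$ is uniformly distributed, and denote the average over $c_g$ by a bar. For the total probability,

$$
3\bar f_D=2w_T+w_L=\sum_iS_iJ_i,
$$

$$
S_0=\tfrac32Z+2\delta^2(1+y^2),\qquad S_1=\delta^2(2+2y^2-\delta^2),\qquad S_2=X+\tfrac12Y .
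$$

From Eq. (3),

$$
Yz=\rho+\delta c_g,\qquad Yzc_V=\delta+\rho c_g,\qquad Yzs_V=\sqrt Z\,s_g .
$$

The weight $z^2$ thus makes all four integrands polynomial in $c_g$. For $\Omega^F=15Y^2\,\overline{z^2f_F}$ we find

$$
\begin{aligned}
\Omega^D={}&(10Z+14\delta^2)w_T+(5Z+6\delta^2)w_L,\\
\Omega^L={}&Z(3w_{++}+3w_{-+}+4w_{+0}-2v_0)+(4Z+14\delta^2)w_{0+}\\
&+(Z+6\delta^2)w_{00}-2\rho\sqrt Z(v_1-v_2),\\
\Omega^G={}&5(Z+2\delta^2)(w_{++}-w_{-+})+10\rho\sqrt Z(v_1+v_2),\\
\Omega^H={}&Z\bar w+6\rho\sqrt Z(v_1-v_2)+6(Z+2\delta^2)v_0 .
\end{aligned}
$$

Inserting Eq. (10) gives $\Omega^F=\sum_i\Omega^F_iJ_i$, with

$$
\begin{aligned}
\Omega^D_0&=\tfrac{15}2Z^2+10Z\delta^2(2+y^2)+14\delta^4(1+y^2),\\
\Omega^D_1&=(10Z\delta^2+14\delta^4)(1+y^2)-6Z\delta^4-7\delta^6,\\
\Omega^D_2&=5ZS_2+7X\delta^2+\tfrac12Y\delta^2(7-y^2+X),\\[3pt]
\Omega^L_0&=Z\delta^2(5+3y^2),\\
\Omega^L_1&=Z\delta^2(5+3y^2-2\delta^2)+7\delta^4r^2,\\
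\Omega^L_2&=\tfrac12Z\delta^2(\delta^2-4)-\tfrac72\delta^4r^2+3Y\delta^2(1+\delta x)^2,\\[3pt]
\Omega^G_0&=\tfrac{15}2Z^2+5Z\delta^2(2-Y)-10Y\delta^4,\\
\Omega^G_1&=10X\delta^4y^2-5ZY\delta^2,\\
\Omega^G_2&=5ZS_2+5X\delta^2(1-\delta y),\\[3pt]
\Omega^H_0&=\tfrac{15}2Z^2+Z\delta^2(10+y^2),\\
\Omega^H_1&=Z\delta^2(y^2-5+\delta^2),\\
\Omega^H_2&=5ZS_2-\tfrac32Z\delta^2(\delta^2-4)+\tfrac32X\delta^2(2-\delta y)^2 .
\end{aligned}\tag{16}
$$

**The $y$ integration.** We need

$$
\Phi_i(x)=\int_x^\infty dy\,\frac{\delta\,S_i}{y^2Y^3}\qquad\text{or}\qquad \int_x^\infty dy\,\frac{\delta\,\Omega_i^F}{y^2Y^5}.
$$

By partial fractions, for $-2\le b<2N-1$,

$$
\int_x^\infty\frac{y^b\,dy}{Y^N}=\binom{(b-1)/2}{N-1}\times\begin{cases}a,&b\text{ even}\\ \frac12\ln(x^2/X),&b\text{ odd}\end{cases}\quad+\ \text{a rational function of }x .\tag{17}
$$

Replace each $y^b/Y^N$ in the integrand by this binomial coefficient, and call the resulting polynomial $\sum_jc_{ij}x^j$. The numerators are odd under $(x,y)\to(-x,-y)$. Odd powers of $x$ therefore multiply $a$, even powers multiply $\frac12\ln(x^2/X)$, and the rational remainder is even in $x$.

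The remainder has no pole at $x=0$, since its only possible term in $1/x$ is multiplied by an odd polynomial. It has none at $x=\pm1$, since the numerators vanish to order at least $N-1$ at $x=y=1$, which makes $\Phi_i$ at most logarithmic there. The remainder is thus a polynomial, and it is fixed by $\Phi_i(\infty)=0$. Expanding the logarithms in $1/x$ gives

$$
\Phi_i=\sum_jc_{ij}\varphi_j(x),\qquad \varphi_j(x)=\sum_{n\ge1}\frac{x^{-2n}}{2n+j}.
$$

The coefficients are listed in Table I.

*Table I. The values of $128\,c_{ij}$.*

| | $j=0$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $S_0$ | 192 | −480 | 576 | −288 | 0 | 0 | 0 | 0 |
| $S_1$ | 0 | −272 | 768 | −96 | −640 | 240 | 0 | 0 |
| $S_2$ | −192 | 336 | 128 | −240 | 0 | 0 | 0 | 0 |
| $\Omega^D_0$ | 960 | −3820 | 5760 | −4440 | 2240 | −700 | 0 | 0 |
| $\Omega^D_1$ | 0 | −913 | 3840 | −5025 | 1280 | 2725 | −2432 | 525 |
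| $\Omega^D_2$ | −960 | 3107 | −2240 | −1050 | 1856 | −665 | 0 | 0 |
| $\Omega^L_0$ | 0 | −528 | 1920 | −992 | −1920 | 1520 | 0 | 0 |
| $\Omega^L_1$ | 0 | −391 | 1920 | −3367 | 1280 | 1875 | −512 | −805 |
| $\Omega^L_2$ | 0 | 559.5 | −1920 | 1007.5 | 1920 | −1277.5 | −1344 | 1102.5 |
| $\Omega^G_0$ | 960 | −3320 | 3840 | −2480 | 1600 | −600 | 0 | 0 |
| $\Omega^G_1$ | 0 | −570 | 1920 | −1130 | −1920 | 2050 | 0 | −350 |
| $\Omega^G_2$ | −960 | 2625 | −320 | −3150 | 1920 | 525 | −640 | 0 |
| $\Omega^H_0$ | 960 | −2976 | 1920 | 1936 | −2880 | 1040 | 0 | 0 |
| $\Omega^H_1$ | 0 | 664 | −1920 | 296 | 2560 | −1240 | −640 | 280 |
| $\Omega^H_2$ | −960 | 1992.5 | 1600 | −3497.5 | −832 | 1977.5 | 192 | −472.5 |

**The $x$ integration.** It remains to find $m_{ij}=\int_1^\infty J_i\varphi_j\,dx$. Let $O_n=\sum_{i=1}^n(2i-1)^{-1}$. The integral $\int_1^\infty a\,x^{-2n-1}dx$ equals $O_n/2n$ for $n\ge1$ and $\pi^2/8$ for $n=0$. Define

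$$
B_j=\int_1^\infty\frac ax\,\varphi_j\,dx=\sum_{n\ge1}\frac{O_n}{2n(2n+j)},\qquad \kappa_j=\sum_{n\ge1}\frac1{(2n-1)(2n+j)} .
$$

The standard Euler sum $\sum O_n/n^2=\frac74\zeta(3)$ gives $B_0=\frac7{16}\zeta(3)$. Direct integration with $\varphi_1=xa-1$ gives $B_1=\pi^2/24$. Summation by parts yields the recursion $(j+2)B_{j+2}=jB_j+\kappa_j$.

The other two structures in Eq. (9) follow by shifting $n$:

$$
\begin{aligned}
\int_1^\infty(xa-1)\varphi_j\,dx&=\frac{\pi^2}{8(j+2)}+B_{j+2}-\kappa_j,\\
\int_1^\infty\Big(\frac a{x^3}-\frac1{x^2}\Big)\varphi_j\,dx&=\sum_{n\ge1}\frac{O_n-1}{(2n+2)(2n+j)}=B_{j-2}-\kappa_{j-2}+\frac1{2j}\quad(j\ge2).
\end{aligned}
$$

For $j=0$ and $j=1$, partial fractions show that the last sum equals $\frac12\ln2-\frac14$ and $\frac12-\frac{\pi^2}{24}$, respectively. Table II collects the results.

*Table II. The integrals $m_{ij}$ that are needed, with $l=\ln2$ and $B_0=7\zeta(3)/16$.*

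| $j$ | $m_{0j}$ | $m_{1j}$ | $m_{2j}$ |
|---|---|---|---|
| 0 | $\frac{B_0}2-\frac l4+\frac18$ | $\frac{B_0}2+\frac l4-\frac18$ | $B_0+l-\frac{3\pi^2}{32}-\frac18$ |
| 1 | $\frac{\pi^2}{24}-\frac14$ | $\frac14$ | $\frac34-\frac{\pi^2}{16}$ |
| 2 | $\frac{3l}4-\frac{B_0}2-\frac18$ | $\frac{B_0}2-\frac l4+\frac18$ | $\frac{B_0}2-\frac{3\pi^2}{64}+\frac5{16}$ |
| 3 | $\frac14-\frac{\pi^2}{72}$ | $\frac{\pi^2}{36}-\frac1{12}$ | $\frac14-\frac{11\pi^2}{720}$ |
| 4 | $\frac l{12}+\frac1{24}$ | $\frac l4$ | $\frac l3-\frac{\pi^2}{32}+\frac16$ |
| 5 | $\frac7{60}-\frac{\pi^2}{360}$ | $\frac{\pi^2}{90}+\frac1{20}$ | $\frac{17}{60}-\frac{103\pi^2}{5040}$ |
| 6 | | $\frac{7l}{36}+\frac1{72}$ | $\frac{2l}9-\frac{3\pi^2}{128}+\frac{11}{72}$ |
| 7 | | $\frac{\pi^2}{140}+\frac{29}{420}$ | $\frac{185}{756}-\frac{89\pi^2}{5040}$ |

**The moments.** The total probability is $\frac{\mathcal N}3\sum c_{ij}m_{ij}$, that is,

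$$
\int_0^1D\,dz=\frac{\mathcal N}3\Big[\frac{19}8-\frac{\pi^2}6-\frac54\ln2+\frac7{32}\zeta(3)\Big]=0.042194\,\mathcal N .\tag{18}
$$

For $N_c=3$ and $\langle\mathcal O_1\rangle=18|\psi(0)|^2$, this is $8.291\times10^{-4}\alpha_s^3\langle\mathcal O_1\rangle/m^3$. It agrees with the value $8.3\times10^{-4}$ found numerically in Refs. [5,6].

The spin-singlet FF of Ref. [2] integrates to $\alpha_s^2|\psi(0)|^2/(18m^3)$. For equal wave functions, the triplet-to-singlet ratio is therefore $0.2686\,\alpha_s$, or 0.070 at $\alpha_s=0.26$. This confirms the ordering found in Ref. [2], which is opposite to that of Ref. [4].

The $z^2$ moments are $\frac{\mathcal N}{15}\sum c_{ij}m_{ij}$. In units of $\mathcal N/17280$,

$$
\begin{aligned}
\textstyle\int z^2D\,dz&=15071-2058\pi^2+25312\ln2-10080\zeta(3)=187.562,\\
\textstyle\int z^2D_L\,dz&=2603-658\pi^2+12256\ln2-3780\zeta(3)=60.237,\\
\textstyle\int z^2G\,dz&=15200-1620\pi^2+12160\ln2-6300\zeta(3)=66.952,\\
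\textstyle\int z^2H\,dz&=22810-2016\pi^2+6848\ln2-6300\zeta(3)=86.591 .
\end{aligned}\tag{19}
$$

With this weight, the longitudinal fraction is 0.321, the helicity transfer is 0.357 and the linear-polarization transfer is 0.462. At this order the three ratios are independent of $\alpha_s$, $m$, $N_c$ and the wave function. They apply to both charmonium and bottomonium at a scale of order $M$.

### D. Limits

**Large $z$.** We expand Eq. (14) to leading power in $\omega$.

For $X\gg\omega$ we may set $\delta=0$, which gives $f_D=\frac12X(1-2XJ_1)$. For $X\ll1$ we have $f_D=X/2$, $\delta=\omega(1-t)$ and $Y=X+2\delta$. Divide the integral at a point $X_c$ with $\omega\ll X_c\ll1$. Since $\int_1^\infty J_1\,dx/x^2=\frac14$, the upper part gives $\frac12\ln(4/X_c)-\frac32$. The lower part gives $\frac12\ln(X_c/4\omega)$.

The combinations $f_L$, $f_D-f_G$ and $f_D-f_H$ are of order $\omega^2$, so the region $X\sim\omega$ dominates their integrals. In that region,

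$$
f_L=\delta^2\Big[\frac{1+t}{1-t}-2+\ln\frac4X\Big],\qquad f_D-f_G=f_D-f_H=f_L+\delta^2 .
$$

Integrating with the weight $dt\,dX/[2(X+2\delta)^2]$, we obtain

$$
\begin{aligned}
D&\simeq\tfrac14\mathcal N(1-z)\big[-\ln(1-z)-3\big],\\
D_L&\simeq\tfrac14\mathcal N(1-z)^2\big[-\ln(1-z)-\tfrac12\big],\\
D-G\simeq D-H&\simeq\tfrac14\mathcal N(1-z)^2\big[-\ln(1-z)+\tfrac12\big].
\end{aligned}\tag{20}
$$

The first two lines reproduce the expansions in Sec. III D of Ref. [8], including the constants. That work used integration-by-parts reduction, so the agreement is an independent check. The third line is new. It shows that both kinds of polarization are fully transferred as $z\to1$, and that they approach this limit at the same rate.

**Large $k_T$.** At fixed $z$, Eqs. (3) and (4) give $X\to0$ and $\theta_V\to0$ uniformly in $t$. The variable $y$ runs from 1 to $y_m=2/z-1$, and $c_g\to z(1+y)-1$. The surviving entries of Eq. (10) are

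$$
w_{++}\to\tfrac12\delta^2,\quad w_{-+}\to\tfrac12\delta^2y^2,\quad w_{00}\to\tfrac12Yy^2,\quad w_{0+}\simeq\tfrac14Y^2\Big(\ln\frac4X-2\Big).
$$

Changing the variable from $t$ to $y$ in Eq. (13) gives

$$
\begin{aligned}
D(z,k_T)\simeq D_L(z,k_T)&\simeq\frac{\mathcal NM^2}{32\pi k_T^4}\ln\frac{k_T^2}{M^2}\int_1^{y_m}dy\,\frac{(y-1)(y_m-y)(1+c_g^2)}{y^2},\\
G(z,k_T)&\simeq-\frac{\mathcal NM^2}{8\pi k_T^4}\int_1^{y_m}dy\,\frac{(y-1)^2(y_m-y)\,c_g}{y^2(1+y)} .
\end{aligned}\tag{21}
$$

The transverse part $D-D_L$ carries no logarithm, so the quarkonium becomes longitudinally polarized in the tail.

For $z\ge1/2$, $c_g$ is positive throughout the interior of the integration range. The helicity transfer in the tail is then negative. By Eq. (20) its integral over $k_T$ is positive for $z$ near 1, so there it must change sign as $k_T$ increases. These statements hold at order $\alpha_s^3$. Additional gluon emission will eventually produce a harder tail.

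## IV. Conclusion

We have determined the complete leading-twist spin and transverse-momentum dependence of $g\to{}^3S_1^{[1]}+gg$ at order $\alpha_s^3$. The result, Eq. (13), needs neither a choice of spin prescription nor an average transverse momentum. It adds the color-singlet channel to the color-octet TMD FFs of Ref. [12], and it extends the collinear results of Ref. [8] from two functions to all four.

The total probability and the $z^2$ moments are exact combinations of $1$, $\pi^2$, $\ln2$ and $\zeta(3)$. The known total probability and large-$z$ expansions are recovered. The transfer of gluon polarization is complete at $z\to1$, but it is below one half in the $z^2$ moments. For $z\ge1/2$ the helicity transfer is reversed at large $k_T$. Radiative and relativistic corrections to the new functions remain to be calculated.
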